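# Dark Pions from a Scale-Invariant Hidden Sector: an Exact Scattering Relation and Freeze-out without a Resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A confining hidden sector can generate the electroweak scale through a singlet scalar $S$ and supply dark pions as dark matter. The Nambu–Jona-Lasinio analysis of this model found that the relic abundance requires $m_S\simeq2m_\pi$ and that direct detection is out of reach. We treat the model using its symmetries instead. We derive a formula for the dark matter–nucleon cross section which holds to all orders in the hidden strong interaction and contains no scalar coupling, mass or mixing angle. We then compute $\pi\pi\to SS$ at threshold to one loop in chiral perturbation theory. The observed abundance is obtained without a resonance, with the singlet coupling free of a Landau pole below the Planck scale. For three degenerate flavors these solutions conflict with the LZ limit where the chiral expansion is most reliable. A factor of two between the Yukawa couplings removes the conflict, with no new field or charge. Representative solutions have $m_\pi\simeq0.7$–$1.1$ TeV and $\sigma_{SI}\simeq(0.3$–$1.7)\times10^{-47}\,{\rm cm}^2$.

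## I. Introduction

The proton is light compared with the Planck mass because its mass arises by dimensional transmutation. The electroweak scale could be small for the same reason. In the model of Refs. [1–3] the Lagrangian contains no mass parameter. A hidden copy of QCD forms a condensate, a real singlet $S$ passes the scale to the Higgs field, and the hidden pions are stable.

Holthausen, Kubo, Lim and Lindner [1] analyzed this model in the Nambu–Jona-Lasinio (NJL) approximation, requiring it to survive up to the Planck scale. They concluded that the dark matter (DM) abundance is acceptable only near the resonance $m_S=2m_\pi$, where scattering on nuclei is very weak. They reported no realistic solution with $S$ lighter than the pion. They also suggested that flavor breaking might loosen the resonance condition.

Other studies have used different descriptions of the strong dynamics. Hur and Ko [2] scanned the leading-order chiral Lagrangian and noticed an approximate power law between the scattering cross section and the DM mass. Ametani et al. [4] broke the flavor symmetry within the NJL model, for Yukawa couplings $y\lesssim0.006$, and enlarged the parameter space by giving the hidden quarks hypercharge. Hatanaka, Jung and Ko [5] used a linear sigma model matched to AdS/QCD and did find non-resonant solutions. Their two non-resonant benchmarks, however, have singlet quartic couplings of at least $0.3$ in our normalization, above the Planck-scale window of Ref. [1]. Their cross sections, about $5\times10^{-45}\,{\rm cm}^2$, are now excluded by LZ [6].

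We go beyond these analyses in three ways.

- We obtain the scattering cross section without any model of the strong dynamics, Eq. (15).
- We calculate $\pi\pi\to SS$ at next-to-leading order (NLO) in the chiral expansion, for degenerate and for $2+1$ flavors, Eq. (13).
- We exhibit non-resonant thermal solutions of the gauge theory of Ref. [1] which satisfy both its bounds on the new couplings and the LZ limit, Table I.

We know of no earlier derivation of these results, but several ingredients are not ours. Annihilation into an unstable mediator is the secluded mechanism of Ref. [7]. Carone and Ramos [8] applied it to dark pions in a related model with an additional gauged $SU(2)$, keeping the tree-level $t$- and $u$-channel graphs. Watanabe [9] has shown, by unitarizing the leading-order amplitude, that rescattering matters for dark pion annihilation. Our loop calculation uses the method of Gasser and Leutwyler [10].

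Section II sets up the effective theory, Sec. III treats the dark pions, and Sec. IV checks the thermal history. We conclude in Sec. V. The loop calculation and the inputs are in the appendices. All numbers are hand evaluations of the displayed formulas.

## II. The model and its low-energy description

### A. Chiral treatment of the hidden sector

The hidden $SU(3)$ gauge theory has $n_f$ Dirac flavors, vanishing vacuum angle, and Yukawa interaction $-S\bar\psi y\psi$. The classical scalar potential is

$$V_4=\frac{\lambda_H}{4}h^4+\frac{\lambda_S}{4}S^4-\frac{\lambda_{HS}}{4}h^2S^2 .\tag{1}$$

We write $v=\langle h\rangle$, $w=\langle S\rangle$, and $m$ for the mass of the $n_\pi$ lightest pions.

Throughout, the elementary fields are treated at tree level. The hidden sector then sees $S$ as a spacetime-dependent quark mass. Its response is described by chiral perturbation theory, whose dimensionless constants are those of ordinary QCD. We define

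$$r=\frac{m_S^2}{m^2},\quad \rho=\frac{m}{F_\pi},\quad \xi=\frac{\rho^2}{16\pi^2},\quad \nu=\frac{{\rm tr}\,y}{y_1},\quad \nu_2=\frac{{\rm tr}\,y^2}{y_1^2},\tag{2}$$

where $F_\pi$ is the hidden analogue of $92.2$ MeV.

Each meson multiplet $P$ enters the loops through $x_P=m_P^2/m^2$ and three weights, derived in Appendix A:

| Flavor structure | $n_\pi$ | $\nu,\ \nu_2$ | $x_P$ | $a_P$ | $b_P$ | $\kappa_P$ |
|---|---|---|---|---|---|---|
| $n_f$ degenerate | $n_f^2-1$ | $n_f,\ n_f$ | $1$ | $n_f$ | $1/n_f$ | $n_f-1/n_f$ |
| $y=y_1\,{\rm diag}(1,1,2)$; $P=\pi,K,\eta$ | $3$ | $4,\ 6$ | $1,\frac32,\frac53$ | $2,\frac32,0$ | $\frac12,0,-\frac5{18}$ | $\frac34,\frac94,\frac{25}{36}$ |

With $\ell_P=\ln(m_P^2/\mu^2)$, the renormalized constants of Ref. [10] occur in three $\mu$-independent combinations:

$$\begin{aligned}
k_M&=128\pi^2\,[\,2L_8-L_5+\nu(2L_6-L_4)\,]+\textstyle\sum_P b_P\ell_P,\\
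k_F&=128\pi^2\,(L_5+\nu L_4)-\textstyle\sum_P a_P\ell_P,\\
k_\Sigma&=64\pi^2\,[\,4\nu L_6+(\nu_2/\nu)(2L_8+H_2)\,]-\textstyle\sum_P\kappa_P\ell_P .
\end{aligned}\tag{3}$$

We also need the bubble and triangle functions

$$j_P(z)=j(z/x_P),\qquad j(z)=2-2\sqrt{4/z-1}\,\arcsin\frac{\sqrt z}{2},\tag{4}$$

$$c_P=2x_P\int_0^1\frac{d\tau}{\sqrt Q}\arctan\frac{\tau}{\sqrt Q},\qquad Q=x_P-\tau^2-r\tau(1-\tau).\tag{5}$$

### B. The vacuum and the scalar masses

Let $E(S)$ be the exact vacuum energy density of the hidden sector at quark masses $yS$. The full potential is $V_4+E$. Define

$$\Theta=-wE'(w)=-\sum_i y_iw\langle\bar\psi_i\psi_i\rangle,\qquad \epsilon=\frac{wE''(w)}{E'(w)} .\tag{6}$$

Stationarity gives $\nabla V_4=(0,\Theta/w)$, or

$$v^2=\frac{\lambda_{HS}}{2\lambda_H}w^2,\qquad \lambda w^4=\Theta,\qquad \lambda\equiv\lambda_S-\frac{\lambda_{HS}^2}{4\lambda_H}.\tag{7}$$

The gradient of $V_4$ is homogeneous of degree three. By Euler's relation, the Hessian of $V_4$ maps $(v,w)$ to $3\nabla V_4$. Adding $E''$, the zero-momentum mass matrix $\mathbf M^2$ obeys

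$$\mathbf M^2\begin{pmatrix}v\\w\end{pmatrix}=\frac{(3-\epsilon)\Theta}{w}\begin{pmatrix}0\\1\end{pmatrix},
\qquad\text{so that}\qquad
(\mathbf M^{-2})_{hS}=\frac{vw}{(3-\epsilon)\Theta}.\tag{8}$$

No expansion in the hidden gauge coupling or in the quark masses has been made so far.

At NLO, Appendix A gives

$$\Theta=\frac\nu2F_\pi^2m^2(1-\delta),\qquad \epsilon=\xi e(0),\qquad m_S^2=3\lambda w^2(1-\zeta),\tag{9}$$

where

$$\delta=\xi(k_M+k_F-k_\Sigma),\qquad e(z)=k_\Sigma-\sum_P\kappa_P[1-j_P(z)],\qquad \zeta=\frac{\xi e(r)}{3}.$$

In $m_S^2$ we have dropped Higgs mixing. Its relative size, $m_h^2v^2/(m_S^2w^2)$, is below $1\%$ at the allowed points found below. Eliminating $w$ gives

$$\lambda=\frac{2r^2\rho^2}{9\nu(1-\delta)(1-\zeta)^2}.\tag{10}$$

Once $v$ and $m_h$ are imposed, the free parameters can be taken to be $r$, $\rho$ and $m$.

### C. Running up to the Planck scale

Reference [1] finds the window $\lambda_S\lesssim0.2$, $\lambda_{HS}\lesssim0.2$ at 1 TeV, with $y$ not too large. For $\nu=3$ and $\lambda=0.2$, Eq. (10) at leading order gives $m_S<m$ as soon as $\rho>1.64$. The real pion has $\rho\simeq1.5$. A singlet lighter than the DM therefore lies within the range of the chiral expansion.

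The allowed points below have $\lambda_S<0.2$ and $\lambda_{HS}\simeq m_h^2/w^2\lesssim0.022$. Using $m^2\simeq2By_1w$ and the QCD ratio $B/F_\pi\simeq28$, they have $y_1\simeq0.03$–$0.05$. In the one-loop equation

$$16\pi^2\frac{d\lambda_S}{d\ln\mu}=18\lambda_S^2+2\lambda_{HS}^2+24\lambda_S\,{\rm tr}\,y^2-O(y^4),$$

the second and third terms add less than $2\lambda_S^2$, and their share falls as $\lambda_S$ grows. Hence $\lambda_S^{-1}(M_{Pl})\gtrsim\lambda_S^{-1}({\rm TeV})-4.7>0$. The running of $\lambda_H$ is essentially that of the Standard Model (SM), and we add nothing to the question of its stability.

## III. Dark pions

### A. Couplings and annihilation amplitude

The $S\pi\pi$ vertex at singlet momentum $q^2=zm^2$ is $(m^2/w)[1+\xi v_1(z)]$. The $SS\pi\pi$ vertex for two pions at rest is $(m^2/w^2)\,\xi v_2$. Appendix A gives

$$\begin{aligned}
v_1(z)&=k_M+\sum_Pb_P[1-j_P(z)]+\frac z2\Big(k_F-\sum_Pa_P[1-j_P(z)]\Big),\\
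v_2&=2k_M+\sum_Pb_P\big[2-2j_P(r)+c_P\big]-2\sum_Pa_Pc_P .
\end{aligned}\tag{11}$$

For $r<1$, the process $\pi^a\pi^a\to SS$ receives contributions from pion exchange in the $t$ and $u$ channels, singlet exchange in the $s$ channel, and the contact vertex. At threshold,

$$\mathcal M=\frac{m^2}{w^2}A,\qquad \sigma v_{\rm rel}=\frac{\sqrt{1-r}}{64\pi}\,\frac{m^2}{w^4}A^2,\qquad A=A_0+\xi A_1+O(\xi^2).\tag{12}$$

With $T=2/(2-r)$ and $U=2r/(4-r)$, the result is

$$\boxed{\begin{aligned}
A_0&=T-U,\\
A_1&=2Tv_1(r)-v_2-\frac r3e'(r)A_0\\
&\quad-U\Big[v_1(4)+\frac{e(r)}3+\frac16\sum_P\kappa_Pc_P-\frac{r\,[e(4)-e(r)]}{3(4-r)}\Big].
\end{aligned}}\tag{13}$$

The term $T$ alone reproduces the cross section of Ref. [8].

Reference [1] counted the $t$-channel contribution as $O(y^4)$. This counting is misleading here, because $m$ and $w$ themselves depend on $y$. By Eq. (9), the prefactor of the amplitude is

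$$\frac{m^2}{w^2}=\frac{3\lambda(1-\zeta)}{r}.\tag{14}$$

It is of order one even for small $y$.

The correction $A_1$ is positive and depends only weakly on the low-energy constants:

$$\frac{\partial A_1}{\partial k_M}=2T-2-U,\qquad \frac{\partial A_1}{\partial k_F}=rT-2U,\qquad \frac{\partial A_1}{\partial k_\Sigma}=-\frac U3 .$$

At $r=0.75$ these equal $0.74$, $0.28$ and $-0.15$, while $A_1\simeq14$. Shifting all three $k$'s by two units changes $A$ by at most about $5\%$ at the points used below.

### B. Direct detection

Nuclear recoils involve momenta far below all scalar and hidden masses. By the Feynman–Hellmann theorem, the exact $S\pi\pi$ vertex at zero momentum is

$$\frac{dm^2}{dS}=\frac{\gamma m^2}{w},\qquad \gamma\equiv\frac{d\ln m^2}{d\ln S}.$$

This includes the exchange of every hidden hadron. The Higgs couples to the nucleon with strength $\hat fm_N/v$.

Joining the two vertices with the propagator (8) gives the interaction $\frac12C\pi^a\pi^a\bar NN$, with

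$$C=\frac{\hat fm_N\,\gamma m^2}{(3-\epsilon)\Theta}.$$

Both $v$ and $w$ have cancelled. Since $\sigma_{SI}=C^2m_N^2/[4\pi(m+m_N)^2]$, we obtain

$$\boxed{\ \sigma_{SI}=\frac{\hat f^2m_N^4}{4\pi(m+m_N)^2}\left[\frac{\gamma m^2}{(3-\epsilon)\Theta}\right]^2.\ }\tag{15}$$

The bracket is a property of the hidden gauge theory at given quark masses, and could be measured on the lattice. The formula holds for any gauge group, any Yukawa matrix and any Higgs–singlet mixing angle. At NLO, $\gamma=1+\xi v_1(0)$. At leading order,

$$\sigma_{SI}=\frac{\hat f^2m_N^4}{9\pi\nu^2F_\pi^4(m+m_N)^2}.\tag{16}$$

This accounts for the power law seen in Ref. [2]. On the resonance $r=4$, with $\hat f=0.3$, it becomes

$$\sigma_{SI}\simeq2.0\times10^{-49}\,{\rm cm}^2\,\Big(\frac{\lambda}{0.2}\Big)^2\Big(\frac{500\ {\rm GeV}}{m}\Big)^6,$$

which explains the narrow strip of Ref. [1].

Published numbers provide an independent test of Eq. (15). In the sigma model of Ref. [5], the condensate is proportional to $F_\pi$ and the sigma mass parameter is $M_{\sigma\sigma}=5F_\pi$. One finds $\Theta=m^2F_\pi^2$, $\epsilon=m^2/M_{\sigma\sigma}^2$ and $\gamma=1-\epsilon$. Equation (15) then requires

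$$\sigma_p\,(m+m_p)^2F_\pi^4\left[\frac{3-\epsilon}{3(1-\epsilon)}\right]^2$$

to be a constant. The nine benchmarks in Table I of Ref. [5] have $\sigma_p$ ranging from $1.05\times10^{-49}$ to $6.5\times10^{-45}\,{\rm cm}^2$. For all nine, this combination lies between $7.14$ and $7.17$ in units of $10^{-31}\,{\rm cm^2\,GeV^6}$. The test concerns the parameter dependence. The constant itself corresponds to $\hat f\simeq0.52$, whereas we use $\hat f=0.3$ as in Ref. [1].

### C. Relic abundance

Only pions of equal flavor annihilate into $SS$. The observed abundance therefore requires $R\,\sigma v_{\rm rel}=n_\pi\sigma_0$, where $\sigma_0\simeq2.2\times10^{-26}\,{\rm cm^3/s}$ is the canonical thermal value [11]. The factor $R\simeq0.9$ accounts for the thermal velocities and is derived in Appendix B.

Annihilation into $hh$, $WW$ and $ZZ$ has amplitude $\lambda_{HS}/(4-r)$ for each real component of the Higgs doublet. Its relative rate is $4m_h^4/[m^4(4-r)^2\sqrt{1-r}\,A^2]$, well below $1\%$. The $Sh$ channel is likewise suppressed by the small mixing.

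Define

$$K=\sqrt{1-r}\,A^2R,\qquad \Gamma=\frac{3\gamma}{3-\epsilon}.$$

Equations (12) and (14) fix the DM mass:

$$m=975\ {\rm GeV}\ \frac{\lambda}{0.2}\,\frac{1-\zeta}{r}\sqrt{\frac K{n_\pi}} .\tag{17}$$

Since $\Theta=\lambda w^4$, annihilation and scattering are governed by the same ratio $m^2/w^4$. Eliminating it gives $C=64\pi\hat fm_N\Gamma n_\pi\sigma_0/(3\lambda K)$, and so

$$\sigma_{SI}=8.65\times10^{-49}\,{\rm cm^2}\left(\frac{\Gamma n_\pi}{K}\,\frac{0.2}{\lambda}\right)^2\left(\frac{\rm TeV}{m}\right)^2 .\tag{18}$$

For heavy DM the LZ limit is approximately $3\times10^{-47}\,{\rm cm}^2\,(m/{\rm TeV})$ [6, 12]. The ratio of the prediction to this limit is

$$X=0.031\,\frac{\Gamma^2r^3}{(1-\zeta)^3}\left(\frac{0.2}{\lambda}\right)^5\left(\frac{n_\pi}{K}\right)^{7/2}.\tag{19}$$

Reducing the number of light pions from eight to three lowers $X$ by a factor $(8/3)^{7/2}\simeq31$ at fixed $r$, $\lambda$ and $K$. This is why a mild flavor breaking is decisive.

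**Table I.** Points with the observed abundance. The inputs are $r$ and $\rho$. Masses are in GeV and $\sigma_{SI}$ is in units of $10^{-47}\,{\rm cm}^2$. The last column, $A_*=AX^{1/7}$, is the amplitude at which the point would lie on the LZ limit.

| Point | $y/y_1$ | $r$ | $\rho$ | $\lambda$ | $A_0$ | $A$ | $m$ | $m_S$ | $\sigma_{SI}$ | $X$ | $A_*$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| 1 | (1,1,2) | 0.75 | 2.25 | 0.193 | 1.14 | 1.57 | 730 | 630 | 1.4 | 0.66 | 1.48 |
| 2 | (1,1,2) | 0.70 | 2.40 | 0.195 | 1.11 | 1.60 | 830 | 700 | 0.86 | 0.34 | 1.37 |
| 3 | (1,1,2) | 0.60 | 2.40 | 0.143 | 1.08 | 1.55 | 740 | 570 | 1.7 | 0.78 | 1.49 |
| 4 | (1,1,2) | 0.60 | 2.75 | 0.196 | 1.08 | 1.69 | 1120 | 860 | 0.29 | 0.085 | 1.19 |
| 5 | (1,1,1) | 0.75 | 2.00 | 0.196 | 1.14 | 1.50 | 430 | 370 | 33 | 25 | 2.38 |
| 6 | (1,1,1) | 0.60 | 2.40 | 0.189 | 1.08 | 1.57 | 610 | 470 | 9.6 | 5.2 | 1.99 |
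| 7 | (1,1) | 0.60 | 2.10 | 0.197 | 1.08 | 1.31 | 900 | 700 | 1.0 | 0.38 | 1.14 |

Points 5 and 6 belong to the flavor-symmetric model of Ref. [1]. They show that its relic abundance does not require a resonance. The same is true at leading order, where $r=0.75$ and $\lambda=0.2$ give $m\simeq350$ GeV. These points are excluded by LZ, and smaller values of $\lambda$ increase $X$. We make no claim about this model for $\rho\gtrsim2.5$, where its loop correction exceeds $50\%$.

Points 1–4 belong to the same gauge theory with $y_3=2y_1$, and they are allowed. They span $r=0.6$–$0.75$ and $\lambda=0.14$–$0.20$, and the abundance varies smoothly with all the couplings. The loop correction is essential to this conclusion. At leading order, $X<1$ would need $r\lesssim0.55$ and $\rho\gtrsim3.4$, where the expansion is doubtful. Point 7 shows the same mechanism with two flavors, where the correction is only $21\%$.

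The main uncertainty is the uncomputed next order. A natural estimate of its size is $(A-A_0)^2/A_0$, which gives $0.17,\ 0.21,\ 0.21,\ 0.35,\ 0.11,\ 0.23,\ 0.05$ for the seven points. With a shift of this size and of either sign, points 4 and 7 stay allowed, point 2 marginally so, and points 5 and 6 stay excluded. Points 1 and 3 could cross the limit. Since $m\propto A$ and $\sigma_{SI}\propto A^{-6}$, the three-flavor masses are uncertain by up to $20\%$ and the cross sections by a factor of a few. This is an error estimate and not a bound.

We have also omitted loops of the elementary fields. Those with an $S$ line carry a factor $m^2/(16\pi^2w^2)\simeq0.005$ in place of $\xi\simeq0.03$–$0.05$. They are formally of the same order at fixed $r$, but numerically smaller. SM loops, mainly of the top quark, are expected to change $C$ by about $10\%$.

## IV. Thermal history

Freeze-out occurs at a temperature of about $m/25\simeq0.1F_\pi$. The chiral transition of a QCD-like theory lies above $F_\pi$, so vacuum amplitudes apply.

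The singlet has width $\Gamma_S\simeq m_h^4/(8\pi w^2m_S)\sim10^{-2}$ GeV. This is far above the expansion rate, so $S$ stays in equilibrium with the SM. The annihilation is $s$-wave, so kinetic decoupling of the pions can affect only the factor $R$.

For $y_3=2y_1$ we have $m_K=1.22\,m$ and $m_\eta=1.29\,m$. At freeze-out the equilibrium density of these mesons is below $1\%$ of that of the pions. The kaons are stable, but annihilate into each pion flavor with threshold amplitude $m_K^2/F_\pi^2$. Thus

$$\sigma v_{\rm rel}=\frac{\sqrt3\,m_K^2}{64\pi F_\pi^4},$$

about a hundred times the pion value, and they make up one to two percent of the DM. The $\eta$ is depleted through $\eta\eta\to K\bar K,\ \pi\pi$. Hidden baryons also annihilate strongly and are negligible in the absence of an asymmetry [8].

The transformation $S\to-S$, $\psi\to i\gamma_5\psi$ is anomalous for odd $n_f$ [4]. Points 1–4 therefore have no degenerate vacuum and no stable domain walls. For point 7 the symmetry is exact and would have to be broken slightly, which is why we prefer three flavors.

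Our Yukawa couplings are several times larger than those of Ref. [1], so its results on the order of the phase transitions need not carry over. We do not address that question.

## V. Summary and conclusions

Classical scale invariance fixes the Higgs–singlet propagator at zero momentum. As a result, the DM–nucleon cross section is given by Eq. (15) to all orders in the hidden strong interaction.

The same symmetry makes the $\pi\pi\to SS$ amplitude of order $3\lambda/r$, however small the Yukawa coupling is. We have computed this amplitude to one loop in the chiral expansion, and it yields the observed abundance without the condition $m_S\simeq2m_\pi$.

With $y_3=2y_1$, and within the stated accuracy of the expansion, such solutions satisfy the LZ limit and the Planck-scale bounds on the new couplings. This confirms the suggestion of Ref. [1] that flavor breaking can relax the resonance condition, and it requires no hypercharge for the hidden quarks. Unlike the resonant solutions, these can be tested soon. A sensitivity about twelve times better than the present limit reaches the central value of every allowed point in Table I.

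## Appendix A: One-loop functional in a singlet background

### 1. Effective action

Write $S=w(1+u)$. The scalar source of the chiral Lagrangian is $\chi=M^2(1+u)\,y/y_1$, with $M^2=2By_1w$. Let $F$ be the decay constant in the chiral limit, and let $\langle\cdots\rangle$ denote the flavor trace.

The one-loop functional of Ref. [10] is the determinant of $d_\mu d^\mu+\hat\sigma$, where

$$\hat\sigma^{AB}=\tfrac12\langle[\lambda^A,\Delta_\mu][\lambda^B,\Delta^\mu]\rangle+\tfrac14\langle\{\lambda^A,\lambda^B\}\sigma\rangle .$$

For a background $\phi=\pi^a\lambda^a$ of light pions,

$$\Delta_\mu=\frac{i\,\partial_\mu\phi}{2F}+\dots,\qquad \sigma=\chi\Big(1-\frac{\phi^2}{2F^2}+\dots\Big).$$

The connection in $d_\mu$ is $O(\pi^2)$ and antisymmetric in $A,B$, so it drops out at this order. Summing the $O(\pi^2)$ part of $\hat\sigma$ over a multiplet gives

$$\sum_{A\in P}\delta\hat\sigma^{AA}=\frac{\alpha_P(\partial\pi)^2-\alpha'_PM^2(1+u)\pi^2}{F^2}.\tag{A1}$$

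For degenerate flavors, $\sum_A\lambda^AY\lambda^A=2\langle Y\rangle-2Y/n_f$ yields $(\alpha,\alpha')=(n_f,\ n_f-1/n_f)$. For $2+1$ flavors the Gell-Mann matrices give $(2,\frac32)$, $(1,1)$ and $(0,\frac16)$ for $\pi$, $K$ and $\eta$.

Let $n_P$ be the dimension of the multiplet. The weights of Sec. II A are

$$a_P=\alpha_Px_P,\qquad b_P=(\alpha_P-\alpha_P')x_P,\qquad \kappa_P=\frac{n_Px_P^2}{\nu}.$$

To order $\pi^2$, and to all orders in $u$, the loop contributes

$$-\frac12\sum_PG_P(x)\sum_{A\in P}\delta\hat\sigma^{AA}.$$

Here $G_P$ is the coincident propagator of a real field with squared mass $x_PM^2(1+u)$. After renormalization,

$$G_P=\frac{x_PM^2}{16\pi^2}\big[(1+u)\ell_P+g_P[u]\big],\qquad g_P[0]=0.\tag{A2}$$

The first functional derivative of $g_P$, at $q^2=zm^2$, is $1-j_P(z)$. The second is needed for two momenta with $q_i^2=rm^2$ and $(q_1+q_2)^2=4m^2$. It equals

$$2x_P\int\frac{d^3\beta\ \delta(1-\beta_1-\beta_2-\beta_3)}{x_P-4\beta_1\beta_2-r\beta_3(1-\beta_3)} .$$

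Setting $\beta_{1,2}=\tau(1\pm t)/2$ and integrating over $t\in[-1,1]$ gives $c_P$ of Eq. (5).

The $O(p^4)$ Lagrangian adds

$$\frac{4M^2(1+u)}{F^2}(L_5+\nu L_4)(\partial\pi)^2-\frac{8M^4(1+u)^2}{F^2}(L_8+\nu L_6)\pi^2+M^4(1+u)^2\big[4\nu^2L_6+\nu_2(2L_8+H_2)\big].$$

The pion terms combine into $\frac12Z(\partial\pi)^2-\frac12W\pi^2$, with

$$Z=1+\xi\Big[k_F(1+u)-\sum_Pa_Pg_P\Big],$$

$$\frac WZ=M^2(1+u)\Big\{1+\xi\Big[k_M(1+u)+\sum_Pb_Pg_P\Big]\Big\}.\tag{A3}$$

The rescaling $\pi\to\pi/\sqrt Z$ leaves a canonical field with local squared mass $W/Z-\frac12\Box Z$. At $u=0$ this gives $m^2=M^2(1+\xi k_M)$. We also have $F_\pi^2=F^2(1+\xi k_F)$. The first and second derivatives of the local mass with respect to $u$, with $\Box\to-q^2$, give Eq. (11).

### 2. Singlet propagator and amplitude

Varying the pion-independent terms gives the singlet equation of motion

$$\Box S+\lambda S^3=\frac{\nu F^2M^2}{2w}\Big\{1+\xi\Big[k_\Sigma(1+u)-\sum_P\kappa_Pg_P\Big]\Big\}.\tag{A4}$$

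At order $u^0$ this gives $\Theta$ in Eq. (9). At order $u$ it gives the inverse propagator

$$D(z)=3\lambda w^2\Big[1-\frac{\xi e(z)}{3}\Big]-zm^2 .$$

Its zero is $m_S^2$ in Eq. (9), with residue $Z_S=1-\xi re'(r)/3$. At the pion threshold,

$$D(4)=-m^2\Big\{4-r+\frac{\xi r}{3}\,[e(4)-e(r)]\Big\}.$$

At order $u^2$, Eq. (A4) gives the cubic vertex

$$g_3=\frac{2m_S^2}{w}\Big[1+\frac{\xi e(r)}3+\frac\xi6\sum_P\kappa_Pc_P\Big].$$

At threshold both crossed-channel denominators equal $m^2(2-r)$. The amplitude is therefore

$$\mathcal M=Z_S\left\{\frac{m^2}{w^2}\,T\,[1+\xi v_1(r)]^2-\frac{m^2}{w^2}\,\xi v_2+\frac{m^2}{w}\,\frac{[1+\xi v_1(4)]\,g_3}{D(4)}\right\}.$$

Expanding to first order in $\xi$ gives Eq. (13).

### 3. Checks

For $n_f=2$, $v_1$ reproduces the one-loop scalar form factor of Ref. [10], including the constant $\bar l_4-13/12$ in its radius.

With the running of the constants given in Ref. [10], each combination in Eq. (3) is independent of $\mu$. For $y_3=2y_1$, the counterterms cancel $\sum b_P=2/9$, $\sum a_P=7/2$ and $\sum\kappa_P=133/36$, respectively.

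For degenerate flavors, $\delta=4\rho^2(2L_8-H_2)$. This is the known correction to the Gell-Mann–Oakes–Renner relation [13].

## Appendix B: Thermal correction and numerical inputs

Above threshold, let $s=4m^2(1+\vartheta)$. Then

$$\sigma v_{\rm lab}=\frac{\sqrt{1-4m_S^2/s}\ \,\overline{|\mathcal M|^2}}{32\pi(s-2m^2)},$$

where the bar denotes the angular average. To the order needed, the crossed-channel denominators are $m^2[\,2-r+2\vartheta\mp2\sqrt{\vartheta(1-r)}\cos\theta\,]$. Expanding the leading-order amplitude gives $\sigma v_{\rm lab}\propto1+p\,\vartheta$, with

$$p=-2+\frac{r}{2(1-r)}+\frac2{A_0}\Big[-T^2+\frac{1-r}3T^3+\frac{8r}{(4-r)^2}\Big].$$

The thermal average is $\langle\vartheta\rangle=3/(2x)$, where $x$ is the ratio of mass to temperature [14]. Integrating with weight $dx/x^2$ from $x_f=25$ gives $R=1+3p/(4x_f)$.

For three flavors we use the lattice values [15]

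$$10^3(L_4,L_5,L_6,L_8)=(0.09,\ 1.19,\ 0.16,\ 0.55)$$

and the sum-rule estimate $10^3H_2=-3.4$ [13]. These refer to $\mu=770$ MeV in QCD, which corresponds to $\ell_\pi=\ln(\rho^2/69.7)$.

For two flavors we set $\ell=\ln(\rho^2/1.514^2)$ and use

$$k_M=-\tfrac12(\bar l_3-\ell),\qquad k_F=2(\bar l_4-\ell),\qquad \delta=0.047\,e^{\ell},$$

with $\bar l_3=3.07$ and $\bar l_4=4.02$ [13, 15].

For $x_P=1$, a change of variable removes the endpoint singularity of Eq. (5):

$$c_\pi=4\int_0^1\frac{dt}{1+(1-r)t^2}\arctan\frac{1-t^2}{(2-r)t}.$$

This equals $\pi^2/4$ at $r=0$ and $2\pi/\sqrt3$ at $r=1$. Simpson's rule gives

| $r$ | $c_\pi$ | $c_K$ | $c_\eta$ |
|---|---|---|---|
| 0.60 | 3.03 | 1.49 | 1.41 |
| 0.70 | 3.15 | 1.51 | 1.43 |
| 0.75 | 3.22 | 1.53 | 1.44 |

The intermediate quantities behind Table I are:

| Point | $k_M$ | $k_F$ | $k_\Sigma$ | $v_1(r)$ | $v_1(4)$ | $v_2$ | $A_1$ | $\delta$ | $\zeta$ | $\Gamma$ | $R$ |
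|---|---|---|---|---|---|---|---|---|---|---|---|
| 1 | 0.32 | 10.53 | 7.86 | 3.29 | 23.7 | −15.3 | 13.6 | 0.096 | 0.048 | 1.065 | 0.898 |
| 2 | 0.35 | 10.08 | 7.38 | 2.97 | 22.8 | −14.9 | 13.3 | 0.111 | 0.049 | 1.069 | 0.895 |
| 3 | 0.35 | 10.08 | 7.38 | 2.61 | 22.8 | −14.4 | 12.9 | 0.111 | 0.048 | 1.069 | 0.894 |
| 4 | 0.41 | 9.13 | 6.38 | 2.38 | 21.0 | −14.3 | 12.9 | 0.151 | 0.047 | 1.077 | 0.894 |
| 5 | −0.19 | 10.42 | 7.38 | 3.03 | 26.3 | −18.1 | 14.2 | 0.072 | 0.043 | 1.045 | 0.898 |
| 6 | −0.07 | 9.33 | 6.41 | 2.22 | 24.2 | −16.7 | 13.5 | 0.104 | 0.049 | 1.058 | 0.894 |
| 7 | −1.21 | 6.73 | 2.28 | 0.72 | 15.8 | −12.1 | 8.2 | 0.090 | 0.009 | 0.987 | 0.894 |
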